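# TIME-HARMONIC WAVES IN RANDOM MEDIA: THE WHITE-NOISE PARAXIAL LIMIT AND ITS OPTIMAL RATE

Claude

*Autonomous unpublished manuscript*

In this paper the scattering of a time-harmonic beam by a smooth random slab is analyzed, starting from the acoustic equations without absorption. The transmission and reflection operators at a single frequency are shown to converge in distribution to those of the Itô–Schrödinger model. This holds at every frequency under a spectral averaging condition on the medium. Without that condition it holds outside a set of frequencies whose measure is smaller than any prescribed power of the wavelength. The optimal rate is obtained for all power-law correlation lengths between the wavelength and the thickness of the slab, and the leading correction to the paraxial approximation is computed.

**1. Introduction.** The Itô–Schrödinger equation is the standard description of a beam that travels a long distance through a weakly random medium. It replaces a boundary value problem by a Markov evolution along the axis of the beam [4]. It is mostly applied to monochromatic waves, for instance to compute the scintillation of a laser beam.

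Two approximations are involved. The passage from the paraxial equation to white noise is well understood [6], and for Gaussian media Bal and Nair [2] have estimated its effect on the moments. The neglect of backscattered and evanescent waves is harder to justify. For stratified media the two limits were taken together in [1]; see also [13]. For fluctuations in all directions, Garnier and Sølna [9] obtained the convergence in distribution of the transmitted and reflected pulses, and in [10] they treated scalings in which random backscattering contributes. Gomez and Pinaud [11] proved a pulse theorem for media with long-range correlations.

The results of [9–11] come without a rate and involve an integration over frequency. In [9] only moments with pairwise distinct frequencies are identified, and it is remarked that the operators themselves do not converge. In [11] an artificial absorption is added and then removed by an estimate in the time domain. The obstacle at a single frequency is that grazing waves may form very narrow resonances, and flux conservation gives no bound on the field inside the slab.

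We show that the operators do converge. If $\lambda$ is the wavelength, $l_z$ the longitudinal correlation length and $L$ the thickness of the slab, the error in distribution is of order $\sqrt{l_z/L}+\lambda/l_z$, and both terms are attained. The pulse limit of [9] follows with this rate. The proof combines an approximate solution, accurate to all orders, with a polynomial bound on a local density of states. That bound uses the spectral averaging idea of Wegner [16] and Simon and Wolff [15]. Its frequency-averaged form is akin to the theorem of Lafontaine, Spence and Wunsch [12] on compact scatterers.

There are two limitations. We require a smooth medium, which is not assumed in the main proposition of [9]. We also do not know whether exceptional frequencies can really occur when hypothesis (H3) below fails.

**2. The time-harmonic scattering operators.** We keep the geometry and the units of [9]. The medium has density $\rho$ and bulk modulus $K$, and $x\in\mathbb R^d$, $d\ge1$, is the transverse position in units of the beam width $\varepsilon^2$. A pressure field $p(z,x)e^{-i\omega t}$ with $\omega=k/\varepsilon^4>0$ satisfies

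$$\mathcal Ap=\omega^2p,\qquad \mathcal A=-K\big(\partial_z\rho^{-1}\partial_z+\varepsilon^{-4}\rho^{-1}\Delta\big),\tag{2.1}$$

where $\Delta$ is the Laplacian in $x$. The operator $\mathcal A$ is self-adjoint in $L^2(K^{-1}dz\,dx)$. We have $(\rho,K)=(\rho_0,K_0)$ for $z<0$ and $(\rho,K)=(1,1)$ for $z>L$. In the slab $0<z<L$,

$$\rho=1,\qquad K^{-1}=1+\varepsilon^4V,\qquad V(z,x)=\ell^{-1/2}\nu(z/\ell,x),\qquad \ell=\varepsilon^\theta,\tag{2.2}$$

with a fixed $\theta\in(0,4)$. The ratio of wavelength to correlation length is $\delta=\varepsilon^4/\ell$. The scaling of [9] is $\theta=2$, for which $\ell=\delta=\varepsilon^2$. Throughout, $\varepsilon$ is small, $\|\cdot\|$ is the $L^2$ norm and $\langle x\rangle=(1+|x|^2)^{1/2}$.

We always assume the following.

**(H1)** The field $\nu$ is real, stationary, centered and bounded by a constant. Its realizations are $C^\infty$, and each derivative at the origin has moments of all orders. We put $\sigma^2=\mathbb E[\nu(0,0)^2]$.

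**(H2)** The strong mixing coefficient $\alpha(r)$ between $\{\nu(z,\cdot),z\le0\}$ and $\{\nu(z,\cdot),z\ge r\}$ decays faster than any power of $r$.

A third hypothesis is used only to exclude exceptional frequencies.

**(H3)** There are uniformly bounded random fields $\nu_t$, $t\in\mathbb C$, $|t|<1$, with $\nu_0=\nu$. They are real for real $t$, holomorphic in $t$ with values in the bounded continuous functions, and satisfy

$$\operatorname{Im}\nu_t(z,x)\ge\frac{\operatorname{Im}t}{M_*\langle(z,x)\rangle^{a_*}}\quad(\operatorname{Im}t\ge0),\qquad d_{\rm TV}(\operatorname{law}\nu_t,\operatorname{law}\nu)\le C|t|^{b_*}\quad(t\text{ real}).$$

Here $a_*,b_*>0$ are constants and $M_*$ is a positive integrable random variable.

For example, let $g$ be a Gaussian white noise convolved with a nonzero function $0\le\psi\in C_c^\infty(\mathbb R^{1+d})$. Then $\nu=\arctan g$ satisfies (H1)–(H3). Indeed, take $\nu_t=\arctan(g+th)$, where $h$ is a positive multiple of $\psi*\langle\cdot\rangle^{-d-2}$ with $h\le1/2$. The Cameron–Martin formula gives $b_*=1$. The inequality $\operatorname{Im}\arctan(y+i\eta)\ge c\eta/(1+y^2)$, for $0\le\eta\le1/2$, gives $a_*=d+3$ with $M_*=C\sup(1+g^2)/\langle\cdot\rangle$. Moreover, any field satisfying (H1)–(H2) acquires (H3) when an arbitrarily small independent multiple of $\arctan g$ is added to it.

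The outgoing solution is selected by limiting absorption. We replace $\omega^2$ by $\omega^2(1+i\gamma)$, $0<\gamma\le1$, and introduce the Fourier multipliers

$$\lambda_0^\gamma=\frac1{\rho_0}\Big(\frac{\rho_0}{K_0}(1+i\gamma)-\frac{\varepsilon^4|\kappa|^2}{k^2}\Big)^{1/2},\qquad\lambda_1^\gamma=\Big(1+i\gamma-\frac{\varepsilon^4|\kappa|^2}{k^2}\Big)^{1/2},\qquad\mu_j=(\operatorname{Re}\lambda_j^0)^{1/2},$$

with roots in the first quadrant. Put $\mathfrak n=(1+i\gamma)(1+\varepsilon^4V)$. A wave with flux amplitude $\phi\in L^2(\mathbb R^d)$, incident from the right, leads to the following problem with $f=0$:

$$\begin{aligned}P^\gamma p:=\partial_z^2p+\varepsilon^{-4}\Delta p+\omega^2\mathfrak n\,p&=-f,&&0<z<L,\\ \partial_zp+i\omega\lambda_0^\gamma p&=0,&&z=0,\\ \partial_zp-i\omega\lambda_1^\gamma p&=-2i\omega e^{-i\omega L}\mu_1\phi,&&z=L.\end{aligned}\tag{2.3}$$

The imaginary part of the associated form controls $\|p\|^2$. Its real part then controls the gradient, because $\operatorname{Im}\lambda_j^\gamma\ge0$. By the Lax–Milgram lemma, (2.3) has a unique $H^1$ solution for every $f\in L^2$. Since $\operatorname{Re}\lambda_j^\gamma\ge\mu_j^2$, Green's formula gives

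$$\omega^2\!\int\operatorname{Im}\mathfrak n\,|p|^2+\omega\|\mu_0p(0)\|^2+\omega\|\mu_1p(L)\|^2\le\operatorname{Im}\!\int\bar fp+2\omega\operatorname{Re}\langle e^{-i\omega L}\phi,\mu_1p(L)\rangle.\tag{2.4}$$

For $f=0$ the transmitted and reflected flux amplitudes are

$$\mathcal S^{\varepsilon,\gamma}(k)\phi=\big(\mu_0p(0),\ e^{-i\omega L}\mu_1p(L)-e^{-2i\omega L}\phi\big).\tag{2.5}$$

By (2.4), and because $\mu_j$ vanishes for $|\kappa|>C\varepsilon^{-2}$,

$$\|\mathcal S^{\varepsilon,\gamma}\phi\|\le\|\phi\|,\qquad\|\mathcal S^{\varepsilon,\gamma}\phi\|_{H^m}\le C\varepsilon^{-2m}\|\phi\|+\|\phi\|_{H^m}.\tag{2.6}$$

For fixed $\varepsilon$ and $k$ there are therefore sequences $\gamma\downarrow0$ along which $\mathcal S^{\varepsilon,\gamma}\phi$ converges weakly in $L^2(\Omega,L^2\times L^2)$ for all $\phi$. We denote any such limit by $\mathcal S^\varepsilon(k)=(\mathcal T^\varepsilon,\mathcal R^\varepsilon)$. It satisfies (2.6), and our estimates hold for every choice.

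For almost every $k$ the limit is unique. Indeed, the matrix elements of $(\mathcal A-\zeta)^{-1}$ between fixed densities on the planes $z=0,L$ are linear combinations of Herglotz functions, so they have boundary values almost everywhere. It suffices to apply this to a countable family of densities whose Fourier transforms are compactly supported and dense on each ball, and to use (2.6).

If $\Delta$ is deleted from (2.1) outside the slab, the multipliers are frozen at $\kappa=0$. Then (2.5) becomes the pair of operators defined by the boundary conditions (2.14)–(2.16) of [9]. The compact support of $\mu_j$ is used only to pass from $L^2$ to $H^m$, so our results also hold for that pair, with $m=0$.

**3. The random Schrödinger model at a fixed frequency.**

3.1. *Statement of the main result.* For a real potential $X(z,x)$, let $U_X(z,s)$ be the propagator of

$$\partial_zu=iH_Xu,\qquad H_X=\frac1{2k}\Delta+\frac k2X.\tag{3.1}$$

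Let $Z_0=\sqrt{K_0\rho_0}$, $\mathcal R_0=(Z_0-1)/(Z_0+1)$ and $\mathcal T_0=2Z_0^{1/2}/(Z_0+1)$. Writing $U_X=U_X(L,0)$ and $U_X^T$ for its transpose, we define the paraxial operators

$$\mathcal S_X=(\mathcal T_X,\mathcal R_X)=(\mathcal T_0U_X^T,\ \mathcal R_0U_XU_X^T).\tag{3.2}$$

The limit $\mathcal S(k)$ is given by (3.2) with the propagator of the Stratonovich equation

$$du=\frac i{2k}\Delta u\,dz+\frac{ik}2u\circ dB(z,x).\tag{3.3}$$

The Brownian field $B$ is the same for all $k$. Its covariance is $\min(z,z')C_0(x-x')$, where $C_0(x)=\int_{\mathbb R}\mathbb E[\nu(z,x)\nu(0,0)]\,dz$. The kernels of $\mathcal S$ are the solutions of the coupled system (3.3)–(3.4) of [9].

Fix a compact interval $I\subset(0,\infty)$ and a bounded subset $\mathcal B$ of the Schwartz space. For a random variable $Z\ge0$ we write $Z\lesssim c$ if $\mathbb E[Z^q]^{1/q}\le C_qc$ for every $q<\infty$, uniformly in $\varepsilon,\gamma,z,k$ and $\phi\in\mathcal B$. By the inequalities of Hölder and Minkowski, such bounds can be multiplied and integrated.

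PROPOSITION 3.1. *Assume* (H1)–(H2) *and let $n\ge1$. There are deterministic sets $E_\varepsilon\subset I$ of Lebesgue measure at most $C\varepsilon^n$, which are empty if* (H3) *holds, such that the following is true for every integer $m\ge0$.*

(1) *Let $s_\varepsilon=\sigma^2L\delta/8$. For $k\in I\setminus E_\varepsilon$ and $\phi\in\mathcal B$,*

$$\|\mathcal T^\varepsilon\phi-(1-iks_\varepsilon)\mathcal T_V\phi\|_{H^m}+\|\mathcal R^\varepsilon\phi-(1-2iks_\varepsilon)\mathcal R_V\phi\|_{H^m}\lesssim\delta(\sqrt\ell+\delta).\tag{3.4}$$

(2) *Let $\Pi$ be a probability measure on $I\times\mathcal B$. Assume that its first marginal is finitely supported or absolutely continuous, and gives mass at most $\varepsilon^{4m+8}$ to $E_\varepsilon$. Regard $\mathcal S^\varepsilon$ and $\mathcal S$, as functions of $(k,\phi)$, as random elements of $\mathbb H=L^2(\Pi;H^m\times H^m)$. Let $\Phi\in C^3(\mathbb H,\mathbb R)$ be bounded, together with its first three derivatives, by $(1+\|\cdot\|_{\mathbb H})^{q_0}$. Then*

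$$\big|\mathbb E[\Phi(\mathcal S^\varepsilon)]-\mathbb E[\Phi(\mathcal S)]\big|\le C(\sqrt\ell+\delta),\tag{3.5}$$

*where $C$ may depend on $q_0$ but not on $\varepsilon$, $\Pi$ or $\Phi$.*

A Dirac mass $\Pi$ gives one beam at one frequency. In the scaling of [9], the error in distribution is $O(\varepsilon)$ and the error of the paraxial equation, driven by the same realization of the medium, is $O(\varepsilon^2)$.

The proof has four steps:

(1) weighted Sobolev estimates for $U_V$, uniform in $\varepsilon$;

(2) the construction of a solution of (2.3) with a residual of arbitrarily high order;

(3) a polynomial bound on the flux that such a residual can radiate;

(4) the combination of these results with the white-noise estimate proved in the Appendix.

3.2. *Proof of Proposition 3.1.* Let $\Sigma^m$ be the space with norm $\|u\|_m^2=\sum_{|\beta|+|\beta'|\le m}\|x^{\beta'}\partial_x^\beta u\|^2$. It is invariant under the Fourier transform.

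*Step 1. A priori estimates.* Let $X$ be real, piecewise continuous in $z$ and smooth in $x$, with every $x$-derivative $O(\langle x\rangle^{1/6})$ uniformly in $z$. Put $W=\int_0^zX$ and

$$M_m(X)=1+\max_{|\beta|\le m+2}\ \sup_{x,\,z\ne z'}\frac{|\partial_x^\beta W(z,x)-\partial_x^\beta W(z',x)|}{|z-z'|^{1/3}\langle x\rangle^{1/6}}.$$

LEMMA 3.1. *For $z,s\in[0,L]$ we have $\|U_X(z,s)\phi\|_m\le CM_m(X)^{6m}\|\phi\|_m$.*

PROOF. We remove the rough part of $W$ by a change of phase, in the manner of Doss [5]. Write $M=M_m(X)$ and extend $W$ continuously by constants outside $[0,L]$. Let $W^\flat$ be its convolution in $z$ with a smooth compactly supported mollifier of width $\tau(x)=M^{-3}\langle x\rangle^{-1/2}$. We have $|\partial_x^\beta\tau|\le C_\beta\tau$, and the increments of $\partial_x^\beta W$ over a distance $\tau$ are at most $1$. Hence $D=k(W-W^\flat)/2$ satisfies

$$|\partial_x^\beta D|\le C,\qquad|\partial_x^\beta\partial_zW^\flat|\le CM^3\langle x\rangle^{1/2},\qquad|\beta|\le m+2.$$

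If $u$ solves (3.1), then $v=e^{-iD}u$ has an equivalent $\Sigma^m$ norm and solves

$$\partial_zv=\frac i{2k}(\nabla+i\nabla D)^2v+\frac{ik}2(\partial_zW^\flat)v.$$

Both operators on the right are skew-symmetric. The commutator of the first with $x^{\beta'}\partial_x^\beta$, $|\beta|+|\beta'|\le m$, is bounded from $\Sigma^m$ to $L^2$. By the Cauchy–Schwarz inequality, the commutator of the second, applied to $v$, has norm at most $CM^3\|v\|_m^{1/2}\|v\|_{m-1}^{1/2}$. Thus

$$\big|\partial_z\|v\|_m\big|\le C\|v\|_m+CM^6\|v\|_{m-1}.$$

Since $\|v\|_0$ is conserved, Gronwall's lemma and induction give the estimate.

To justify the computation, first multiply $X$ by a smooth cutoff at $|x|\sim R$, so that the Dyson series converges in every $\Sigma^m$. The estimates are uniform in $R$, and Duhamel's formula allows us to let $R\to\infty$. □

If $\xi$ is a centered stationary process with all moments, mixing as in (H2), then $\mathbb E|\int_0^T\xi|^q\le C_qT^{q/2}$ for all $T>0$ and $q\ge2$. This is Theorem 1 of [17], applied to the integrals over unit intervals. We use it for the $x$-derivatives of $\nu$ and of $\nu^2-\sigma^2$. We then apply Sobolev's embedding on unit cubes and Kolmogorov's criterion in $z$, and we sum over the cubes with $q>6d$. With $Y=\int_0^z(\ell V^2-\sigma^2)$, this gives

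$$M_m(V)\lesssim1,\qquad\sup_x\frac{|\partial_x^\beta Y(z,x)|}{\langle x\rangle^{1/6}}\lesssim\sqrt\ell,\qquad\sup_x\frac{|\partial_x^\beta\partial_z^rV(z,x)|}{\langle x\rangle^{1/6}}\lesssim\ell^{-1/2-r}.\tag{3.6}$$

The last bound uses only (H1) and the same summation.

*Step 2. An approximate solution.* Let $\chi\in C_c^\infty$ equal $1$ for $|\kappa|\le1$ and vanish for $|\kappa|\ge2$. Let $\chi_\varepsilon$ be the multiplier $\chi(\varepsilon\kappa)$.

LEMMA 3.2. *Let $N\ge1$, $k\in I$ and $\gamma\le\varepsilon^{N+16}$. There is a random function $w$ that satisfies the boundary conditions of* (2.3) *with datum $\chi_\varepsilon\phi$ and*

$$\|P^\gamma w\|_{H^1((0,L),\Sigma^m)}\lesssim\varepsilon^N\quad\text{for all }m.$$

*Its outgoing amplitudes $S_N$, defined by* (2.5) *with $(w,\chi_\varepsilon\phi)$ in place of $(p,\phi)$, satisfy* (3.4) *in place of $\mathcal S^\varepsilon\phi$.*

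PROOF. Define

$$\tilde\lambda_j=(\lambda_j^0(\kappa)-\lambda_j^0(0))\chi(\varepsilon\kappa/2),\qquad\tilde\mu_j=(\mu_j(\kappa)-\mu_j(0))\chi(\varepsilon\kappa/2).$$

These symbols and all their derivatives are $O(\varepsilon^4\langle\kappa\rangle^2)$. Therefore, for all $m$ and $r$,

$$\|\tilde\lambda_ju\|_m+\|\tilde\mu_ju\|_m\le C\varepsilon^4\|u\|_{m+2},\qquad\|(1-\chi_\varepsilon)u\|_m\le C\varepsilon^r\|u\|_{m+r}.\tag{3.7}$$

Write $H=H_V$ and $U=U_V$, so that $P^0=\partial_z^2+\omega^2+2\omega H$. Primes denote $z$-derivatives. Set

$$w_j=e^{i\omega z}a_j+e^{-i\omega z}b_j,\qquad\dot w_j=e^{i\omega z}a_j'+e^{-i\omega z}b_j'.$$

Starting from $a_{-1}=b_{-1}=0$, determine first $b_j$ and then $a_j$ by

$$b_j'+iHb_j=-\frac i{2\omega}b_{j-1}'',\qquad a_j'-iHa_j=\frac i{2\omega}a_{j-1}'',\tag{3.8}$$

$$\begin{aligned}b_j(L)&=\mathbf 1_{j=0}(1+\tilde\mu_1)\phi+\frac{e^{i\omega L}}2\Big(\frac{\dot w_{j-1}}{i\omega}-\tilde\lambda_1w_{j-1}\Big)(L),\\ a_j(0)&=\mathcal R_0b_j(0)-\frac{Z_0}{1+Z_0}\Big(\frac{\dot w_{j-1}}{i\omega}+\tilde\lambda_0w_{j-1}\Big)(0).\end{aligned}\tag{3.9}$$

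We claim that, for all $m$ and all $r\ge1$,

$$\|a_j\|_m+\|b_j\|_m\lesssim\delta^j,\qquad\|\partial_z^ra_j\|_m+\|\partial_z^rb_j\|_m\lesssim\delta^j\ell^{1/2-r}.\tag{3.10}$$

For $j=0$ the first bound follows from Step 1, since the propagator for $b_j$ is the complex conjugate of $U$. Let $j\ge1$ and assume (3.10) at rank $j-1$. The terms of rank $j-1$ in (3.9) are $\lesssim\varepsilon^4\delta^{j-1}\ell^{-1/2}=\delta^j\sqrt\ell$. In Duhamel's formula we integrate by parts:

$$a_j(z)=U(z,0)a_j(0)+\frac i{2\omega}\Big[U(z,s)a_{j-1}'(s)\Big]_{s=0}^{s=z}-\frac1{2\omega}\int_0^zU(z,s)Ha_{j-1}'\,ds.\tag{3.11}$$

By (3.6), the last two terms are $\lesssim\delta^j\sqrt\ell$ and $\lesssim\varepsilon^4\ell^{-1}\delta^{j-1}=\delta^j$, respectively. The same computation applies to $b_j$, which proves the first bound.

The second bound follows, for every $j\ge0$, by induction on $r$. We differentiate (3.8) $r-1$ times. Leibniz's rule and (3.6) bound $\partial_z^{r-1}(Ha_j)$ by $\delta^j\ell^{1/2-r}$, and the source contributes $\varepsilon^4\delta^{j-1}\ell^{-1/2-r}$, which is the same quantity.

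Let $\tilde w=\sum_{j=0}^Jw_j$. The relations (3.8)–(3.9) telescope and give

$$\begin{aligned}P^0\tilde w&=e^{i\omega z}a_J''+e^{-i\omega z}b_J'',\\ \partial_z\tilde w+i\omega(Z_0^{-1}+\tilde\lambda_0)\tilde w&=\dot w_J+i\omega\tilde\lambda_0w_J&&\text{at }z=0,\\ \partial_z\tilde w-i\omega(1+\tilde\lambda_1)\tilde w+2i\omega e^{-i\omega L}(1+\tilde\mu_1)\phi&=\dot w_J-i\omega\tilde\lambda_1w_J&&\text{at }z=L.\end{aligned}$$

On the support of $\chi_\varepsilon$ we have $Z_0^{-1}+\tilde\lambda_0=\lambda_0^0$, $1+\tilde\lambda_1=\lambda_1^0$ and $1+\tilde\mu_1=\mu_1$. There, $\lambda_j^\gamma-\lambda_j^0$ and its derivatives are $O(\gamma)$. Hence $\chi_\varepsilon\tilde w$ satisfies the required boundary conditions up to defects $g_0,g_L$ whose $\Sigma^m$ norms are $\lesssim\omega(\delta^J+\gamma)$.

Let $h_0,h_L$ be the cubic polynomials that vanish at $0$ and $L$ and have derivatives $(1,0)$ and $(0,1)$ there. Then

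$$w=\chi_\varepsilon\tilde w-h_0g_0-h_Lg_L$$

satisfies the boundary conditions exactly and has the same traces as $\chi_\varepsilon\tilde w$. Write $P^0\chi_\varepsilon\tilde w=P^0\tilde w-P^0(1-\chi_\varepsilon)\tilde w$. From (3.6), (3.7) and (3.10) we get, for every $r$,

$$\|P^\gamma w\|_{H^1((0,L),\Sigma^m)}\lesssim\varepsilon^{-16}(\delta^J+\gamma+\varepsilon^r).$$

Since $\delta=\varepsilon^{4-\theta}$, the first assertion follows by taking $J$ and $r$ large.

Let $\simeq$ denote equality up to terms $\lesssim\delta(\sqrt\ell+\delta)$ in every $\Sigma^m$. By (3.7), (3.9) and (3.10),

$$b_0(0)\simeq U^T\phi,\qquad a_0(L)\simeq\mathcal R_0UU^T\phi,\qquad b_1(L)\simeq0,\qquad a_1(0)\simeq\mathcal R_0b_1(0).$$

As $Z_0^{-1/2}(1+\mathcal R_0)=\mathcal T_0$, we also have

$$S_N\simeq\big(\mathcal T_0(b_0+b_1)(0),\ (a_0+a_1)(L)\big).$$

We insert $a_0'=iHa_0$ in (3.11). Only the term $k^2V^2/4$ of $H^2$ contributes at this order, so

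$$a_1(L)\simeq Ua_1(0)-\frac{ik\delta}8\int_0^LU(L,s)(\sigma^2+Y')a_0\,ds.$$

Because $Y$ commutes with $V$,

$$\int_0^LU(L,s)Y'a_0\,ds=Y(L)a_0(L)-\frac i{2k}\int_0^LU(L,s)[Y,\Delta]a_0\,ds,$$

and this is $\lesssim\sqrt\ell$ by (3.6). Thus $a_1(L)\simeq Ua_1(0)-iks_\varepsilon a_0(L)$. Reversing $z$ gives $b_1(0)\simeq-iks_\varepsilon b_0(0)$. It follows that $a_1(L)\simeq-2iks_\varepsilon a_0(L)$, which completes the proof. □

*Step 3. Spectral averaging.* Let $p_f$ be the solution of (2.3) with $\phi=0$, and put $Q(f)=\operatorname{Im}\int\bar fp_f$. By (2.4), $Q$ is a nonnegative Hermitian form.

Fix an orthonormal basis $(f_j)$ of $\mathbb X=H^1((0,L),\Sigma^{m_0})$. The embeddings $H^1(0,L)\subset L^2(0,L)$ and $\Sigma^{m+d+1}\subset\Sigma^m$ are Hilbert–Schmidt. We may thus choose $m_0$ so that $\sum_j\|\langle x\rangle^{a_*}f_j\|^2<\infty$, with $a_*=0$ if (H3) is not assumed. Define the local density of states

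$$\Gamma(k,\gamma)=\sum_jQ(f_j).$$

By (2.4) and the Cauchy–Schwarz inequality,

$$\|\mu_0p_f(0)\|^2+\|\mu_1p_f(L)\|^2\le Q(f)\le\Gamma\|f\|_{\mathbb X}^2.\tag{3.12}$$

LEMMA 3.3. (1) *For every realization and every $\gamma\in(0,1]$, $\int_I\Gamma\,dk\le C$.*

(2) *Under* (H3), *for all $k\in I$, $\gamma\in(0,1]$ and $\eta\in(0,1/2)$,*

$$\mathbb E[\min(1,\eta^2\Gamma)]\le C(\eta\ell^{-a_*}+\eta^{b_*}).$$

PROOF. The function $p_f$ is the restriction to the slab of $(\mathcal A-\omega^2(1+i\gamma))^{-1}Kf$. Therefore

$$Q(f)=\int\frac{\gamma\omega^2}{(s-\omega^2)^2+\gamma^2\omega^4}\,d\varsigma(s),$$

where the spectral measure $\varsigma$ does not depend on $k$ and has mass $\int K|f|^2\le2\|f\|^2$. Integration gives $\int_IQ(f)\,dk\le C\|f\|^2$. Summing over the $f_j$ proves (1).

For (2), replace $\nu$ by $\nu_t$ and denote the resulting objects by $\mathfrak n_t$, $Q_t$ and $\Gamma_t$. On the closed half-disc $\{|t|\le3/4,\ \operatorname{Im}t\ge0\}$ we have $\operatorname{Im}\mathfrak n_t\ge\gamma/2$. There, (2.3) is uniquely solvable, (2.4) remains valid, and $p_f$ is holomorphic in $t$. Thus $t\mapsto Q_t(f)$ is nonnegative and harmonic up to the boundary.

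At $t=i/2$, (H3) gives $\omega^2\operatorname{Im}\mathfrak n_t\ge\varrho$ in the slab, where $\varrho=c\,\ell^{a_*}M_*^{-1}\langle x\rangle^{-a_*}$. By (2.4),

$$\|\varrho^{1/2}p_f\|^2\le Q_{i/2}(f)\le\|\varrho^{-1/2}f\|\,\|\varrho^{1/2}p_f\|.$$

Hence $Q_{i/2}(f)\le\|\varrho^{-1/2}f\|^2$, and $\Gamma_{i/2}\le CM_*\ell^{-a_*}$. The harmonic measure of the half-disc seen from $i/2$ dominates a multiple of Lebesgue measure on $[0,1/2]$. Consequently

$$\mathbb E\int_0^{1/2}\Gamma_t\,dt\le C\ell^{-a_*}.$$

For real $t$, $\Gamma_t$ is the same function of $\nu_t$ as $\Gamma$ is of $\nu$. The total variation bound therefore gives $\mathbb E[\min(1,\eta^2\Gamma)]\le\eta^2\mathbb E[\Gamma_t]+C|t|^{b_*}$. Averaging over $t\in(0,\eta)$ proves (2). □

*Step 4. Conclusion.* Let $p$ solve (2.3) with $f=0$ and datum $\chi_\varepsilon\phi$. Then $p-w=p_f$ with $f=P^\gamma w$. Put $Z=\|\mathcal S^{\varepsilon,\gamma}\chi_\varepsilon\phi-S_N\|$. By (2.6), (3.12) and Lemma 3.2, we have $Z\le A\min(1,\varepsilon^N\Gamma^{1/2})$ with $A\lesssim1$. For $q\ge1$ this implies

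$$\mathbb E[Z^q]\le C\,\mathbb E[\min(1,\varepsilon^{2N}\Gamma)]^{1/2}.\tag{3.13}$$

Under (H3) we take $E_\varepsilon=\varnothing$. Lemma 3.3(2) bounds the expectation on the right by $C(\varepsilon^{N-4a_*}+\varepsilon^{Nb_*})$, for every $k\in I$ and all $\gamma\le\varepsilon^{N+16}$.

Otherwise, let $E_\varepsilon$ consist of the $k$ for which $\liminf_{j}\mathbb E[\Gamma(k,1/j)]>\varepsilon^{-n}$, together with the null set where $\mathcal S^\varepsilon(k)$ is not unique. Fatou's lemma and Lemma 3.3(1) give $|E_\varepsilon|\le C\varepsilon^n$. For $k\notin E_\varepsilon$, the expectation on the right of (3.13) is at most $2\varepsilon^{2N-n}$ along a sequence $\gamma\downarrow0$.

In both cases, given $m$ and $q$, we choose $N$ so large that $\mathbb E[Z^q]^{1/q}\le C\varepsilon^{2m+8}$. The difference measured by $Z$ is band-limited to $|\kappa|\le C\varepsilon^{-2}$, so its norm in $L^q(\Omega,H^m)$ is at most $C\varepsilon^8\le C\delta^2$. The same bound holds for $\mathcal S^{\varepsilon,\gamma}(1-\chi_\varepsilon)\phi$, by (2.6) and (3.7). Lemma 3.2 and the weak lower semicontinuity of the norm as $\gamma\downarrow0$ now give (3.4).

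By (3.4), (2.6) and Step 1, we have $\|\mathcal S_V\|_{\mathbb H}\lesssim1$ and

$$\|\mathcal S^\varepsilon-\mathcal S_V\|_{\mathbb H}\lesssim\delta+\varepsilon^{-2m}\Pi(E_\varepsilon\times\mathcal B)^{1/2}\le2\delta.$$

Hence $|\mathbb E[\Phi(\mathcal S^\varepsilon)]-\mathbb E[\Phi(\mathcal S_V)]|\le C\delta$. The Appendix shows that

$$\big|\mathbb E[\Phi(\mathcal S_V)]-\mathbb E[\Phi(\mathcal S)]\big|\le C\sqrt\ell,\tag{3.14}$$

and (3.5) follows. □

**4. Statistics of the transmitted and reflected fields.**

4.1. *Monochromatic waves.* In the next statement the frequencies may coincide.

COROLLARY 4.1. *Assume* (H1)–(H3). *For all $k_1,\dots,k_r>0$ and $\phi_1,\dots,\phi_r\in L^2$, the vector $(\mathcal S^\varepsilon(k_j)\phi_j)_j$ converges in distribution to $(\mathcal S(k_j)\phi_j)_j$ in the strong $L^2$ topology. If the $\phi_j$ are Schwartz functions, every joint moment of point values of these fields and of their conjugates converges with error $O(\sqrt\ell+\delta)$.*

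*Without* (H3), *the same holds for frequencies outside a null set, along any sequence such that $\sum_j\varepsilon_j^n<\infty$ for some $n$.*

PROOF. Take $\Pi$ uniform on the points $(k_j,\phi_j)$. Smooth functions with bounded derivatives determine convergence in distribution on a separable Hilbert space, and point evaluations are continuous on $H^m$ for $m>d/2$. This settles the case of Schwartz data. The contraction bound (2.6) extends the convergence to $L^2$ data. The last assertion follows from the Borel–Cantelli lemma applied to the sets $E_{\varepsilon_j}$. □

This covers the fourth-order moments at a single frequency, which determine the scintillation of a continuous beam.

4.2. *Pulses.* Hypothesis (H3) is not needed here. Define $\mathcal S^\varepsilon(k)$ for $k<0$ by complex conjugation. For a real incident pulse $b_{\rm inc}$ with time Fourier transform $\check b_{\rm inc}$, set

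$$(p_{\rm tr}^\varepsilon,p_{\rm ref}^\varepsilon)(s)=\frac1{2\pi}\int\mathcal S^\varepsilon(k)\check b_{\rm inc}(k)e^{-iks}\,dk.$$

Suppose that $\check b_{\rm inc}$ is supported in $\pm I$ and that $\check b_{\rm inc}(k)\in\mathcal B$ for $k\in I$. Let $\Pi$ be the law of $(k,\check b_{\rm inc}(k))$ for $k$ uniform in $I$, and take $n>4m+8$. Fourier synthesis is a bounded map from $\mathbb H$ to $H^m(\mathbb R^{1+d},\mathbb R^2)$. Thus the pulses converge in distribution in every Sobolev space, with error $O(\sqrt\ell+\delta)$ for smooth functionals and pointwise moments.

By density and (2.6), convergence in distribution holds in $H^1(\mathbb R,L^2)$ for every $b_{\rm inc}$ in that space. This implies convergence in $C^0(\mathbb R,L^2)\cap L^2(\mathbb R,L^2)$, the topology of Proposition 3.1 in [9].

Finally, (3.5) also applies when $k$ is uniform on any subinterval of length $\varepsilon^{n_0}$, since we may take $n>n_0+4m+8$. The bandwidth can therefore be any power of $\varepsilon$.

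**5. Optimality of the rates.**

5.1. *The paraxial error.* Since $U_V$ is unitary, (3.4) gives, in every $L^q(\Omega)$ and for $k\notin E_\varepsilon$,

$$\|\mathcal S^\varepsilon\phi-\mathcal S_V\phi\|=\frac{k\sigma^2L}8(\mathcal T_0^2+4\mathcal R_0^2)^{1/2}\|\phi\|\,\delta+o(\delta).$$

The order $\delta$ is thus exact for every nonzero medium.

5.2. *The error in distribution.* Consider the layered medium

$$\nu(z)=\arctan\Big(\sum_j\psi(z-z_j)\Big)-c+\arctan g(z).$$

Here $0\le\psi\in C_c^\infty(\mathbb R)$ is nonzero, $(z_j)$ is a Poisson process of intensity $\iota$, and $c$ is the centering constant. The process $g$ is the one-dimensional version of the Gaussian field of Section 2, independent of $(z_j)$.

This medium has a finite range of dependence and satisfies (H1)–(H3). Its integrated third cumulant is

$$c_3=\iint\mathbb E[\nu(0)\nu(r)\nu(r')]\,dr\,dr'=\iota\Big(\int\arctan\psi\Big)^3+O(\iota^2),$$

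which is positive for small $\iota$. The propagator is explicit: $U_V=e^{ikW/2}e^{iL\Delta/(2k)}$, with $W=\sqrt\ell\int_0^{L/\ell}\nu$.

The second and third cumulants of $\int_0^T\nu$ are $C_0T+O(1)$ and $c_3T+O(1)$. For a sum of $N$ variables bounded by $A$, with a dependency graph of maximal degree $D$, the $r$th cumulant has modulus at most $2^{r-1}r^{r-2}N(D+1)^{r-1}A^r$ ([7], Chapter 9). The cumulant series therefore gives

$$\mathbb E[e^{ikW/2}]=e^{-k^2C_0L/8}\Big(1-\frac{ik^3c_3L}{48}\sqrt\ell+O(\ell)\Big).$$

Take $\|\phi\|=1$ and $\Phi(\mathcal S^\varepsilon)=\operatorname{Im}\int\overline{e^{iL\Delta/(2k)}\phi}\ \mathcal T^\varepsilon\phi\,dx$. Then $\mathbb E[\Phi(\mathcal S)]=0$, whereas (3.4) yields

$$\mathbb E[\Phi(\mathcal S^\varepsilon)]=-\mathcal T_0e^{-k^2C_0L/8}\Big(\frac{k^3c_3L}{48}\sqrt\ell+\frac{k\sigma^2L}8\,\delta\Big)+O(\ell+\delta^2).$$

Hence (3.5) cannot be improved for any $\theta\in(0,4)$.

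The range of $\theta$ cannot be closed at either end. At $\theta=0$ the potential is not rapidly varying. At $\theta=4$ random backscattering is already of order one in layered media ([8], Chapter 7).

## APPENDIX: THE RATE IN THE WHITE-NOISE LIMIT

We prove (3.14) by a continuous version of Lindeberg's replacement method, in the form developed for mixing sequences by Rio [14]. Put $F(X)=\Phi(\mathcal S_X)$.

*Approximation of the Brownian field.* We use Davydov's inequality [3]: if $A$ and $A'$ depend on parts of the medium separated by a distance $r$ in $z$, then

$$|\operatorname{Cov}(A,A')|\le C\alpha(r)^{1/2}\|A\|_{L^4}\|A'\|_{L^4}.\tag{A.1}$$

With (H1), this shows that $C_0$ is smooth, so $B$ has a version that is smooth in $x$. Take $B$ independent of $\nu$, and for $0<\eta\le1$ let

$$G^\eta(z,x)=\frac{B(z+\eta,x)-B(z,x)}\eta.$$

The increments of $B^\eta=\int_0^zG^\eta$ are averages of increments of $B$. Hence $\sup_\eta M_m(G^\eta)$ has all moments, as in (3.6). Moreover, $\langle x\rangle^{-1/6}\partial_x^\beta(B^\eta-B)\to0$ uniformly, almost surely.

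Let $u^\eta$ solve (3.1) with potential $G^\eta$, and let $D=k(B^\eta-B^{\eta'})/2$. The function $e^{iD}u^{\eta'}$ solves the equation of $u^\eta$ with the source $\frac i{2k}[e^{iD},\Delta]u^{\eta'}$. By Lemma 3.1 this source tends to $0$ in $L^2$ as $\eta,\eta'\to0$. Thus $u^\eta$ converges in $L^2$, and by interpolation in every $\Sigma^m$, to an adapted process $u$.

Passing to the limit in the equation for $e^{-ikB^\eta/2}u^\eta$ gives

$$\partial_z(e^{-ikB/2}u)=\frac i{2k}e^{-ikB/2}\Delta u.$$

By Itô's formula, $u$ solves (3.3). The argument for convergence also applies with $z$ reversed, that is, to the transposed propagator. By dominated convergence,

$$\mathbb E[F(G^\eta)]\longrightarrow\mathbb E[\Phi(\mathcal S)]\qquad(\eta\to0).\tag{A.2}$$

*Derivatives with respect to the potential.* Choose a real $\psi\in C_c^\infty((-\pi,\pi)^d)$ with $\sum_{l\in\mathbb Z^d}\psi(x-l)^2=1$. Let $e_\xi$ run through the products of $\psi(x-l)$ with the real orthonormal Fourier modes, of frequency $j\in\mathbb Z^d$, of the cube $l+(-\pi,\pi)^d$. Then

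$$X=\sum_\xi X_\xi(z)e_\xi,\qquad X_\xi=\int Xe_\xi\,dx.$$

Both $e_\xi$ and $[e_\xi,\Delta]$ map $\Sigma^{m'+d+2}$ to $\Sigma^{m'}$ with norm at most $C\langle l\rangle^{-d-1}\langle j\rangle^{m'+2}$. Put $m_1=m+3(d+2)$ and $\varpi_\xi=\langle l\rangle^{-d-1}\langle j\rangle^{m_1}$. Integration by parts in $x$ and (H1) give

$$\sum_\xi\varpi_\xi\|\nu_\xi(0)\|_{L^q(\Omega)}<\infty\quad\text{for all }q.\tag{A.3}$$

Let $\mathcal U(y)$, $y\in[-L,L]$, be the propagator from $-L$ of $\partial_yu=iH_X(|y|)u$. Then $\mathcal S_X=(\mathcal T_0\,\mathcal U(0),\mathcal R_0\,\mathcal U(L))$. Denote by $D_{z,\xi}$ the variational derivative with respect to $X_\xi(z)$. Duhamel's formula gives

$$D_{z,\xi}\,\mathcal U(y)=\frac{ik}2\sum_{y'=\pm z,\ y'<y}\mathcal U(y)\mathbf e_\xi(y'),\qquad\mathbf e_\xi(y')=\mathcal U(y')^{-1}e_\xi\,\mathcal U(y').$$

Higher derivatives are given by the corresponding products of the $\mathbf e_\xi$, ordered in $y'$. By Lemma 3.1 and the chain rule,

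$$|D_{z_1,\xi_1}\cdots D_{z_r,\xi_r}F(X)|\le CM_{m_1}(X)^C\varpi_{\xi_1}\cdots\varpi_{\xi_r},\qquad r\le3.\tag{A.4}$$

Since $e_\xi$ commutes with $X$, we have $\partial_y\mathbf e_\xi=\frac i{2k}\mathcal U^{-1}[e_\xi,\Delta]\,\mathcal U$. Also, $\mathbf e_\xi(y)$ commutes with $\mathbf e_{\xi'}(y)$, so the ordered products are continuous across the diagonal. It follows that $D_{z_1,\xi_1}D_{z_2,\xi_2}F$ is Lipschitz in each $z_j$, with a constant bounded as in (A.4). It is symmetric in $(\xi_1,\xi_2)$ when $z_1=z_2$.

*Replacement.* Write $G=G^\eta$ and $X_s=V\mathbf 1_{z<s}+G\mathbf 1_{z>s}$. Then

$$\mathbb E[F(V)]-\mathbb E[F(G)]=\int_0^L\sum_\xi\mathbb E\big[(V_\xi(s)-G_\xi(s))D_{s,\xi}F(X_s)\big]\,ds.\tag{A.5}$$

Fix $s$. For $0\le r\le s/\ell$ put

$$N_\xi(r)=\nu_\xi(s/\ell-r),\qquad X^r=V\mathbf 1_{z<s-\ell r}+G\mathbf 1_{z>s}.$$

These potentials satisfy $M_{m_1}(X^r)\le M_{m_1}(V)+M_{m_1}(G)\lesssim1$. All the sums below therefore converge by (A.3)–(A.4), and we omit the summable weights from the bounds. We apply (A.1) after integrating out $G$.

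If $\Psi$ is a first or second derivative of $F$, then

$$\partial_r\Psi(X^r)=-\sqrt\ell\sum_{\xi'}N_{\xi'}(r)D_{s-\ell r,\xi'}\Psi(X^r).\tag{A.6}$$

The potential $X^{s/\ell}$ is independent of the centered field $\nu$. With $\Psi_r=D_{s-\ell r,\xi'}D_{s,\xi}F$, (A.6) therefore gives

$$\mathbb E[V_\xi(s)D_{s,\xi}F(X_s)]=\sum_{\xi'}\int_0^{s/\ell}\mathbb E\big[N_\xi(0)N_{\xi'}(r)\Psi_r(X^r)\big]\,dr.$$

A second application of (A.6) shows that $\operatorname{Cov}(N_\xi(0)N_{\xi'}(r),\Psi_r(X^r))$ equals

$$\sqrt\ell\sum_{\xi''}\int_r^{s/\ell}\operatorname{Cov}\big(N_\xi(0)N_{\xi'}(r),\ N_{\xi''}(r')D_{s-\ell r',\xi''}\Psi_r(X^{r'})\big)\,dr'.$$

The last covariance is $O(\alpha(r'-r)^{1/2})$ by (A.1). It is also $O(\alpha(r)^{1/2})$, because in each of its two terms the centered factor $N_\xi(0)$ is at distance $r$ from everything else. It is thus $O(\alpha(r)^{1/4}\alpha(r'-r)^{1/4})$, and these covariances contribute $O(\sqrt\ell)$ in total.

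In the remaining product of expectations, $\mathbb E[N_\xi(0)N_{\xi'}(r)]=O(\alpha(r)^{1/2})$. By (A.6) and the Lipschitz property,

$$\mathbb E[\Psi_r(X^r)]=\mathbb E[\Psi_0(X_s)]+O(r\sqrt\ell).$$

We extend the integral in $r$ to infinity and use the symmetry of $\Psi_0$ in $(\xi,\xi')$. This yields

$$\sum_\xi\mathbb E[V_\xi(s)D_{s,\xi}F(X_s)]=\frac12\sum_{\xi,\xi'}c_{\xi\xi'}\mathbb E[D_{s,\xi'}D_{s,\xi}F(X_s)]+O\big(\sqrt\ell+(1+s/\ell)^{-2}\big),\tag{A.7}$$

where $c_{\xi\xi'}=\iint e_\xi(x)e_{\xi'}(x')C_0(x-x')\,dx\,dx'$.

We have $G=\eta^{-1/2}\nu'(z/\eta,x)$, where $\nu'$ is a stationary Gaussian field with covariance $(1-|z|)_+C_0(x)$. It satisfies (H2) and (A.3), and its integrated covariance is again $C_0$. We repeat the argument, now erasing $G$ on $(s,s+\eta r)$. This gives (A.7) with $G_\xi$ in place of $V_\xi$, the same main term, and the error $O(\sqrt\eta+(1+(L-s)/\eta)^{-2})$.

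The main terms cancel in (A.5), so

$$|\mathbb E[F(V)]-\mathbb E[F(G^\eta)]|\le C(\sqrt\ell+\sqrt\eta).$$

Letting $\eta\to0$ and using (A.2) proves (3.14). □
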